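\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\Exact}{\mathit{Exact}}

\begin{document}

\title[$\Phi$ badly approximable matrices: an elementary proof]{An elementary proof that $\Phi$ badly approximable matrices have full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

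\begin{abstract}
Schleischitz determined the Hausdorff and packing dimensions of the set of $\Phi$-badly approximable $m\times n$ matrices by means of the variational principle of Das, Fishman, Simmons and Urba\'nski. We give a short proof whose only arithmetic input is Minkowski's two theorems on convex bodies. A single union bound over the points of a lattice produces a Cantor set, from which both dimensions are read off. The same argument covers all $m,n$ and all orders of approximation, including the Dirichlet exponent and infinite order, and it requires slightly less regularity of $\Phi$.
\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J83, 11J13, 11H06}

\section{Introduction: Bad approximation relative to a function}

Fix positive integers $m,n$ and put $d=m+n$. We write $\|\cdot\|$ for the largest absolute value of an entry of a vector or matrix. Consider a function $\Phi:\N\to(0,\infty)$ with
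\begin{equation}\label{eq:dir}
\Phi(t)\le t^{-n/m},\qquad t\ge 1.
\end{equation}
A matrix $A\in\R^{m\times n}$ belongs to $W(\Phi)$ if the inequality $\|A\bq-\bp\|\le\Phi(\|\bq\|)$ has infinitely many solutions $(\bp,\bq)\in\Z^m\times(\Z^n\setminus\{0\})$. The $\Phi$-badly approximable and the exactly $\Phi$-approximable matrices form the sets
\[
\Bad(\Phi)=W(\Phi)\setminus\bigcap_{\kappa>1}W(\Phi/\kappa)
\quad\supseteq\quad
\Exact(\Phi)=W(\Phi)\setminus\bigcup_{\kappa>1}W(\Phi/\kappa).
\]
For $\sigma>0$ let $W_\sigma$ be the set $W(t\mapsto t^{-\sigma})$, and let $W_\infty$ be the intersection of all $W_\sigma$. The size of $\Bad(\Phi)$ is to be compared with that of $W_\tau$, where
\[
\tau=\liminf_{t\to\infty}\frac{-\log\Phi(t)}{\log t}\in[n/m,\infty].
\]

The Hausdorff dimension of $W_\tau$ was found by Bovey and Dodson~\cite{BD}. For $\Phi(t)=t^{-n/m}$ the set $\Bad(\Phi)$ consists of the classical badly approximable matrices, and has dimension $mn$ by Schmidt~\cite{Schmidt}. Koivusalo, Levesley, Ward and Zhang~\cite{KLWZ} proved that $\Bad(\Phi)$ and $W_\tau$ have equal Hausdorff dimension when $n=1$ and $\Phi$ is a power function. For decreasing $\Phi(t)=o(t^{-n/m})$, the same holds for $\Exact(\Phi)$ by Bugeaud and Moreira~\cite{BM} if $m=n=1$, and by Bandi and de Saxc\'e~\cite{BS} if $n=1$. Schleischitz~\cite{Sch} obtained both the Hausdorff and the packing dimension of $\Bad(\Phi)$ for all $m,n$. His theorem is the subject of this note.

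Parts of it have since been reached by other routes. He, Li and Wang~\cite{HLW} found the Hausdorff dimension of $\Exact(\Phi)$, also with an inhomogeneous shift, for all $m,n$ and non-increasing $\Phi$ with $\tau>n/m$. Hussain, Schleischitz and Ward~\cite{HSW} derived the packing dimension for $n=1$ and power functions from a theorem on Cartesian products. We know of no earlier proof of the whole statement other than that in~\cite{Sch}.

\section{The result}

In~\cite{Sch} it is assumed that $\Phi$ either decreases or satisfies a condition (C1), which asks that $\Phi(u)/\Phi(t)$ be bounded away from $0$ and $\infty$ whenever $u/t$ is. Each of these assumptions implies that, for some constant $M\ge1$,
\begin{equation}\label{eq:C0}\tag{C0}
\Phi(u)\le M\Phi(t)\qquad\text{for all positive integers } t\le u\le 2t.
\end{equation}
Hence the following contains the main result \cite[Theorem~2.1]{Sch}.

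\begin{theorem}\label{thm}
If $\Phi$ satisfies \eqref{eq:dir} and \eqref{eq:C0}, then
\[
\dim_H\Bad(\Phi)=\dim_H W_\tau=m(n-1)+\frac{m+n}{1+\tau},
\qquad
\dim_P\Bad(\Phi)=\dim_P W_\tau=mn.
\]
\end{theorem}

The fraction is read as $0$ if $\tau=\infty$. To explain the proof, put
\[
\psi_A(Q)=\min\{\|A\bq-\bp\|:\ (\bp,\bq)\in\Z^d\setminus\{0\},\ \|\bq\|\le Q\},\qquad Q\ge0.
\]
We want $\psi_A(u)$ to be at least a constant multiple of $\Phi(u)$ for all $u$, and at most $\Phi(t)$ at certain heights $t$. We choose these heights so that $\Phi$ never again exceeds a constant multiple of $\Phi(t)$. Since $\psi_A$ is non-increasing, a lower bound of Dirichlet size $Q^{-n/m}$ at the \emph{single} height $Q\approx\Phi(t)^{-m/n}$ then settles the entire range $t\le u\le Q$. So there is no need to follow the successive minima of a lattice through this range. A condition at one height can be secured by a union bound, and this is done in Proposition~\ref{prop}.

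The proof in~\cite{Sch} rests on the variational principle of~\cite{DFSU}. It also appeals to Schmidt's theorem, and for decreasing $\Phi$ with $\tau=\infty$ it needs a separate argument based on earlier results about exact approximation. We use none of these. The proof in~\cite{HLW} gives a stronger conclusion where it applies, but it treats $n=1$ and $n\ge2$ separately and involves congruence counts over several ranges of denominators. The proofs in~\cite{KLWZ,HSW} depend on the simplex lemma and are written for $n=1$. We make no claim about the sets $\Exact(\Phi)$.

Several ingredients below are known ideas. The rescaled lattices come from Dani's correspondence~\cite{Dani}. Kleinbock and Margulis~\cite{KM} obtained full dimension for bounded orbits by keeping a fixed proportion of a cube at each of many long steps. Where they use mixing, we use a crude upper bound in the spirit of Siegel's mean value theorem~\cite{Siegel}; averaged counting of another kind is central to~\cite{HLW}. Long bounded stretches alternate with isolated good approximations in both \cite{BS} and~\cite{Sch}. For $m=n=1$, steering towards a bounded primitive lattice vector also appears in the games of~\cite{HaS,HuS}.

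\section{Good cubes and a union bound}

We use the following textbook facts, see \cite{Cassels,Falconer}.
\begin{itemize}
\item (Minkowski) A compact convex symmetric body in $\R^k$ of volume at least $2^k\det\Lambda$ contains a nonzero point of the lattice $\Lambda$. The product of the successive minima of $\Lambda$ with respect to $\|\cdot\|$ is at most $\det\Lambda$.
\item (Mass distribution principle) If a probability measure on $K$ gives mass $O(r^s)$ to every axis-parallel cube of side $r<1$, then $\dim_HK\ge s$.
\item If every countable cover of a bounded set $K$ by subsets has a member of upper box dimension at least $s$, then $\dim_PK\ge s$.
\end{itemize}
In this section the constants implied by $\ll$ and $O$ depend only on $m,n$. Put
\[
c=\tfrac1{16}(96n)^{-m}.
\]
Given an integer $b\ge2$, the \emph{cubes of level $j$} are the closed cubes of side $b^{-dj}$ in the regular subdivision of $[0,1]^{m\times n}$. We write $|I|$ for the volume of $I$.

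\begin{definition}
A cube $I$ of level $j$ is \emph{good} if $\psi_A(cb^{mj})\ge b^{-nj}$ for all $A\in I$.
\end{definition}

The cube of level $0$ is good, because $\psi_A(c)=1$.

\begin{proposition}\label{prop}
There is $C=C(m,n)\ge2$ such that the following holds for all integers $b\ge C$. To each good cube $I$ of level $j$ one can attach $(\bp_I,\bq_I)\in\Z^d$ with
\[
cb^{mj}\le t_I:=\|\bq_I\|\le Cb^{mj}
\]
so that, for every integer $l\ge0$, the cube $I$ contains pairwise disjoint good cubes of level $j+l+1$, of total volume at least $C^{-1}b^{-mnl}|I|$, all of whose points $A$ satisfy
\begin{equation}\label{eq:child}
\|A\bq_I-\bp_I\|\le Cb^{-n(j+l)},\qquad \psi_A(t_I-1)\ge b^{-n(j+1)}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The lattice.} Let $A_0$ be the centre of $I$, and write the points of $I$ as $A=A_0+b^{-dj}X$ with $\|X\|\le1/2$. The vectors
\[
(\bx,\by)=\bigl(b^{nj}(A_0\bq-\bp),\,b^{-mj}\bq\bigr),\qquad(\bp,\bq)\in\Z^d,
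\]
form a lattice $\Lambda$ of determinant $1$, and
\begin{equation}\label{eq:dict}
\bx+X\by=b^{nj}(A\bq-\bp).
\end{equation}
As $I$ is good, every nonzero point of $\Lambda$ has $\|\bx\|\ge1$ or $\|\by\|>c$. Thus all successive minima of $\Lambda$ lie between $c$ and $c^{1-d}$, and $\Lambda$ has a measurable fundamental domain $F$ whose points have norm at most $L:=dc^{1-d}$.

By Minkowski's theorem there is a primitive $\bv=(\bx_0,\by_0)\in\Lambda$ with $\|\bx_0\|\le c/4$ and $\|\by_0\|\le(4/c)^{m/n}$. Necessarily $\|\by_0\|>c$. Let $(\bp_I,\bq_I)$ be the corresponding integer vector. For $\bw\in\Lambda\setminus\Z\bv$, the planar lattice $\Z\bv+\Z\bw$ has no nonzero vector shorter than $c$, so its determinant is $\gg1$. Since $\|\bv\|\ll1$, we get
\begin{equation}\label{eq:dist}
\operatorname{dist}(\bw,\R\bv)\gg1,\qquad \bw\in\Lambda\setminus\Z\bv.
\end{equation}

\emph{Step 2: A random matrix for which $\bv$ is a good approximation.} Write $\bv/\|\by_0\|=(\ba,\be)$, so that $\|\ba\|\le1/4$ and $\|\be\|=1$. After renumbering the columns and possibly replacing $\bv$ by $-\bv$, we have $e_1=1$. Put $\eta=b^{-nl}$. Let $Y$ be uniformly distributed among the $m\times n$ matrices with $\|Y\|\le1/(4n)$. Denoting columns by subscripts, define $X$ by
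\[
\ba+X\be=\eta Y_1,\qquad X_i=Y_i\quad(2\le i\le n).
\]
Then $\|X\|\le1/2$, and $X$ is uniformly distributed on a set of volume $(2n)^{-mn}\eta^m$. For any $\bw=(\bx,\by)\in\R^d$ we have $\bx+X\by=\bx^*+Y\by^*$, where
\[
\bx^*=\bx-y_1\ba,\qquad \by^*=(\eta y_1,\ y_2-e_2y_1,\ \ldots,\ y_n-e_ny_1).
\]
The norm $h(\bw)=\max\{\|\bx^*\|,\|\by^*\|\}$ satisfies
\begin{equation}\label{eq:h}
\|\bw-y_1(\ba,\be)\|\le h(\bw)\le2\|\bw\|,\qquad h(\bv)=\eta\|\by_0\|.
\end{equation}
In particular $h\gg1$ on $\Lambda\setminus\Z\bv$, by \eqref{eq:dist}.

Let $\delta>0$. If $h(\bw)>2\delta$ and $\|\bx+X\by\|\le\delta$ for at least one $Y$, then $\|\bx^*\|\le\delta+\|\by^*\|/4<h(\bw)$, and therefore
\begin{equation}\label{eq:cone}
\|\by^*\|=h(\bw).
\end{equation}
In that case pick $i$ with $|y_i^*|=h(\bw)$ and fix all columns of $Y$ except $Y_i$. The inequality $\|\bx^*+Y\by^*\|\le\delta$ confines each entry of $Y_i$ to an interval of length $2\delta/h(\bw)$. Hence
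\begin{equation}\label{eq:prob}
\mathbb P\bigl(\|\bx+X\by\|\le\delta\bigr)\le\bigl(4n\delta/h(\bw)\bigr)^m.
\end{equation}
This is trivial if $h(\bw)\le2\delta$, so it holds for all $\bw\ne0$ and all $\delta>0$.

\emph{Step 3: The union bound.} Now take $\delta=2b^{-n}\eta\le1$ and $R=cb^{m(l+1)}$. We claim that, with probability at least $1/2$, all nonzero $\bw=(\bx,\by)\in\Lambda$ satisfy
\begin{align}
\|\bx+X\by\|&>2b^{-n} &&\text{if }\|\by\|<\|\by_0\|,\label{eq:A}\\
\|\bx+X\by\|&>\delta &&\text{if }\|\by\|\le R.\label{eq:B}
\end{align}
We apply \eqref{eq:prob}, considering only those $\bw$ that fail for at least one $Y$.

(a) A vector that can violate \eqref{eq:A} has norm $O(1)$ and is not in $\Z\bv$. There are $O(1)$ of these, as $\Lambda$ is $c$-separated. They contribute $O(b^{-mn})$ to the probability of failure. The remaining cases concern \eqref{eq:B}.

(b) If a nonzero multiple of $\bv$ violates \eqref{eq:B}, then so does $\bv$. This has probability $O((\delta/\eta)^m)=O(b^{-mn})$.

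(c) The vectors $\bw\notin\Z\bv$ with $h(\bw)<4L$ have $|y_1|<4L/\eta$. By \eqref{eq:h} they lie within $4L$ of a fixed segment of length $O(1/\eta)$, so there are $O(1/\eta)$ of them. They contribute $O(\delta^m/\eta)=O(b^{-mn})$.

(d) Every other $\bw$ has $h=h(\bw)\ge4L>2\delta$, so \eqref{eq:cone} gives $4L\le h=\|\by^*\|\le2R$. By \eqref{eq:h}, adding a point of $F$ changes the starred coordinates by at most $2L\le h/2$. Thus all $(\xi,\zeta)\in\bw+F$ satisfy
\[
\|\zeta\|\le2R,\qquad h/2\le\|\zeta^*\|\le2h,\qquad\|\xi-\zeta_1\ba\|\le 3h/2\le3\|\zeta^*\|.
\]
The sets $\bw+F$ are disjoint and have volume $1$. Summing over these $\bw$, we get
\[
\sum_{\bw}h(\bw)^{-m}\le2^m\int_{\|\zeta\|\le2R}\ \int_{\|\xi-\zeta_1\ba\|\le3\|\zeta^*\|}\|\zeta^*\|^{-m}\,\mathrm d\xi\,\mathrm d\zeta=12^m(4R)^n.
\]
So they contribute at most $(48n\delta)^m(4R)^n=(96n)^m(4c)^n\le1/4$.

The total is at most $1/4+O(b^{-mn})$. This proves the claim once $b$ is large in terms of $m,n$. We also take $b$ so large that $\|\by_0\|\le cb^m\le R$.

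\emph{Step 4: From points to cubes.} Select the cubes of level $j+l+1$ in $I$ that contain an outcome satisfying \eqref{eq:A} and \eqref{eq:B}. By Step 3 their total volume is $\gg\eta^m|I|$. As $A$ moves within one of them, $\bx+X\by$ changes by at most $nb^{-d(l+1)}R\le\delta/2$ whenever $\|\by\|\le R$. So throughout each selected cube, \eqref{eq:A} and \eqref{eq:B} hold with their lower bounds halved, and
\[
\|\bx_0+X\by_0\|\le\eta\|\by_0\|+\delta/2\ll\eta.
\]
By \eqref{eq:dict}, the selected cubes are good and satisfy \eqref{eq:child} for a suitable $C$. Finally, sort them into $2^{mn}$ classes by the parities of their positions in the grid, and keep a largest class. Its members are pairwise disjoint.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

\subsection{Construction of a Cantor set}

If $\tau<\infty$, fix any $0<\alpha<d/(1+\tau)$. If $\tau=\infty$, put $\alpha=0$. In both cases $\alpha<m$. By the definition of $\tau$, for all sufficiently small $\eps\in(0,(m-\alpha)/2)$ the inequality
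\begin{equation}\label{eq:T}
\Phi(T)^\alpha\ge T^{\alpha-d+2\eps}
\end{equation}
has infinitely many solutions $T\in\N$. Fix such an $\eps$, and an integer $b\ge C$ with $b^\eps>C$. From now on, implied constants may also depend on $\Phi,\alpha,\eps,b$.

We first choose the levels at which good approximations will be inserted. This is the only use of \eqref{eq:C0}. A similar choice of scales by maximization occurs in \cite[Lemma~2.1]{HLW}.

\begin{lemma}\label{lem:levels}
There are infinitely many $j\in\N$, called \emph{admissible}, such that for each integer $t\in[cb^{mj},Cb^{mj}]$ some integer $l\ge0$ satisfies
\begin{equation}\label{eq:l1}
Cb^{-n(j+l)}\le\Phi(t),\qquad \Phi(u)\ll b^{-n(j+l)}\quad\text{for all }u\ge t,
\end{equation}
and
\begin{equation}\label{eq:l2}
b^{-nl\alpha}\ge b^{\eps j}\,b^{-dj(m-\alpha)}.
\end{equation}
\end{lemma}

\begin{proof}
Take a large solution $T$ of \eqref{eq:T}. Since $\Phi$ tends to $0$, it attains its maximum on $\{T,T+1,\ldots\}$. Moving $T$ to such a point preserves \eqref{eq:T}, because the exponent on the right is negative. So we may assume $\Phi(u)\le\Phi(T)$ for all $u\ge T$.

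Let $j$ be maximal with $Cb^{mj}\le T$. Any $t$ as in the lemma has $t\le T\ll t$. A bounded number of applications of \eqref{eq:C0} gives $\Phi(u)\ll\Phi(t)$ for $t\le u\le T$, and hence for all $u\ge t$. Let $l\ge0$ be minimal with $Cb^{-n(j+l)}\le\Phi(t)$. Then $\Phi(t)\ll b^{-n(j+l)}$, by minimality if $l>0$ and by \eqref{eq:dir} if $l=0$. This proves \eqref{eq:l1}. Taking $u=T$ there, we obtain
\[
b^{-nl\alpha}\gg b^{nj\alpha}\Phi(T)^\alpha\gg b^{nj\alpha+mj(\alpha-d+2\eps)}=b^{2m\eps j}\,b^{-dj(m-\alpha)},
\]
which implies \eqref{eq:l2} when $T$, and thus $j$, is large.
\end{proof}

We now build a tree of good cubes with root $[0,1]^{m\times n}$. It depends on a sequence $j_1<j_2<\cdots$ of admissible levels, called \emph{special}, to be chosen in a moment. Let $I$ be a cube of the tree, of level $j$. If $j$ is special, let $l_I$ be the integer that Lemma~\ref{lem:levels} assigns to $t=t_I$. Otherwise let $l_I=0$. The children of $I$ are the cubes given by Proposition~\ref{prop} for $l=l_I$. Give the root mass $1$, and share the mass $\mu(I)$ of each cube equally among its children. Put
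\[
\rho_I=b^{-dj},\qquad\eta_I=b^{-nl_I},\qquad D(I)=\mu(I)/|I|.
\]
Every child $I'$ of $I$ then satisfies
\begin{equation}\label{eq:step}
D(I')\le C\eta_I^{-m}D(I),\qquad\rho_{I'}\le\eta_I\rho_I/b.
\end{equation}

Suppose $j_1,\ldots,j_{k-1}$ have been chosen, and run the construction as if there were no further special levels. Then only finitely many cubes have $l_I>0$. Hence every branch passes through each sufficiently large level $j$, and by \eqref{eq:step} the cubes of that level have $D(I)\le M_kC^j$, with $M_k$ independent of $j$. As $C<b^\eps$, we can choose an admissible $j_k$, beyond the earlier special levels, such that
\begin{equation}\label{eq:special}
\text{every branch contains a cube $I$ of level $j_k$, and }D(I)\le b^{\eps j_k}.
\end{equation}
Declaring $j_k$ and later levels special does not affect the cubes of level at most $j_k$, so \eqref{eq:special} holds in the final tree.

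Let $K$ be the compact set of points that lie in all cubes of some infinite branch. The masses define a Borel probability measure $\mu$ on $K$. The theorem will follow from two lemmas.

\begin{lemma}\label{lem:in}
We have $K\subseteq\Bad(\Phi)$.
\end{lemma}

\begin{lemma}\label{lem:dim}
We have $\dim_HK\ge m(n-1)+\alpha$ and $\dim_PK\ge mn-\eps$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:in}}

Let $A\in K$. For the cube $I$ of level $j_k$ in its branch, \eqref{eq:child} and \eqref{eq:l1} give $\|A\bq_I-\bp_I\|\le\Phi(\|\bq_I\|)$. Since $\|\bq_I\|\ge cb^{mj_k}\to\infty$, we have $A\in W(\Phi)$.

It remains to show that $\psi_A(u)\gg\Phi(u)$ for all $u\in\N$. Choose the cube $I$ in the branch of $A$ whose level $j$ satisfies
\[
cb^{mj}<u\le cb^{m(j+l_I+1)}.
\]
If $u<t_I$, then \eqref{eq:child} and \eqref{eq:dir} give
\[
\psi_A(u)\ge b^{-n(j+1)}\gg u^{-n/m}\ge\Phi(u).
\]
The same chain holds if $l_I=0$, because $A$ lies in a good cube of level $j+1$. In the remaining case $j$ is special and $u\ge t_I$. Then $A$ lies in a good cube of level $j+l_I+1$, so $\psi_A(u)\ge b^{-n(j+l_I+1)}\gg\Phi(u)$ by \eqref{eq:l1}. \qed

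\subsection{Proof of Lemma~\ref{lem:dim}}

We first check that every cube of the tree satisfies
\begin{equation}\label{eq:inv}
D(I)\rho_I^{m-\alpha}\le\eta_I^\alpha.
\end{equation}
At special levels this follows from \eqref{eq:special} and \eqref{eq:l2}. At all other levels the right side is $1$, and we use induction. The root satisfies \eqref{eq:inv}. If $I$ does, then by \eqref{eq:step} each child $I'$ has
\[
D(I')\rho_{I'}^{m-\alpha}\le Cb^{\alpha-m}\,\eta_I^{-\alpha}D(I)\rho_I^{m-\alpha}\le Cb^{-\eps}\le1.
\]

Put $s=m(n-1)+\alpha$, and let $B$ be a closed axis-parallel cube of side $r<1$. In each branch take the last cube $I$ of side greater than $r$. These cubes are pairwise disjoint and cover $K$. At most $2^{mn}$ of them meet $B$, since each one that does contains a vertex of $B$. For such an $I$, the children that meet $B$ lie in the concentric cube of side $3r$. They also satisfy the first inequality of \eqref{eq:child}. As $t_I\ge cb^{mj}$, where $j$ is the level of $I$, that inequality confines each entry of one column of $A$ to an interval of length $O(\eta_I\rho_I)$ once the other columns are fixed. So these children have total volume
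\[
\ll r^{m(n-1)}\min\{r,\eta_I\rho_I\}^m\le r^s(\eta_I\rho_I)^{m-\alpha}.
\]
By \eqref{eq:step} and \eqref{eq:inv},
\[
\mu(B\cap I)\ll\eta_I^{-m}D(I)\,r^s(\eta_I\rho_I)^{m-\alpha}\le r^s.
\]
Thus $\mu(B)\ll r^s$, and $\dim_HK\ge s$.

Any countable cover of $K$ by subsets has a member $E$ of outer measure $\mu^*(E)>0$. By \eqref{eq:special}, the tree cubes of side $\rho=b^{-dj_k}$ cover $K$, and each has mass at most $\rho^{mn-\eps}$. So $E$ meets at least $\mu^*(E)\rho^{-(mn-\eps)}$ of them. Letting $k\to\infty$ shows that $E$ has upper box dimension at least $mn-\eps$. Hence $\dim_PK\ge mn-\eps$. \qed

\subsection{Conclusion}

In Lemmas~\ref{lem:in} and~\ref{lem:dim} we may take $\alpha$ arbitrarily close to $d/(1+\tau)$ and $\eps$ arbitrarily small. Therefore
\[
\dim_H\Bad(\Phi)\ge m(n-1)+\frac{d}{1+\tau},\qquad\dim_P\Bad(\Phi)=mn.
\]
The same follows for $W_\tau$, which contains $\Bad(t\mapsto t^{-\tau})$ if $\tau<\infty$, and $\Bad(t\mapsto2^{-t}t^{-n/m})$ if $\tau=\infty$.

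The upper bound is the usual covering argument. Let $0<\sigma<\tau$. Both $\Bad(\Phi)$ and $W_\tau$ lie in $W_\sigma$, which is invariant under integer translations. For each $t\in\N$, there are $O(t^{d-1})$ pairs $(\bp,\bq)$ with $\|\bq\|=t$ for which the set $\{A\in[0,1]^{m\times n}:\|A\bq-\bp\|\le t^{-\sigma}\}$ is nonempty. Each such set is covered by $O(t^{(1+\sigma)m(n-1)})$ cubes of side $t^{-1-\sigma}$. The series $\sum_t t^{d-1-(1+\sigma)\beta}$ converges for $\beta>d/(1+\sigma)$, so
\[
\dim_HW_\sigma\le m(n-1)+\frac{d}{1+\sigma}.
\]
Letting $\sigma\to\tau$ completes the proof of Theorem~\ref{thm}. \qed

\end{document}
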